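\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\St{St}
\DeclareMathOperator\st{st}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\Kt}{\mathrm K_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\lc}[2]{[\![#1,#2]\!]}

\title{Cosheaves of Steinberg pro-groups\\ without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronetsky proved that Steinberg pro-groups form a Zariski cosheaf of crossed pro-modules if the rank is at least \(3\) and the coefficient algebra is locally finite. We show that over the Steinberg group this holds in every rank \(\geq 2\) and for all algebras. Over the general linear group, where some hypothesis is necessary, we prove it for Noetherian algebras over infinite fields and, apart from one case in rank \(3\), for rings with a polynomial identity. The main step is that \(\Kt(n, R)\) is central in \(\St(n, R)\) for all \(n \geq 4\) and all rings \(R\) from these two classes.
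\end{abstract}

\section{Introduction}

Let \(K\) be a unital commutative ring. We write \(G(\Phi, A)\) for a group of one of three kinds: a Chevalley group over a commutative \(K\)-algebra \(A\), the group of units of a \(K\)-algebra \(A\) with a complete family of \(n\) full orthogonal idempotents (\(\Phi = \mathsf A_{n - 1}\)), or an odd unitary group (\(\Phi = \mathsf{BC}_\ell\)). The Steinberg group \(\St(\Phi, A)\) maps to \(G(\Phi, A)\) with image \(\E(\Phi, A)\) and kernel \(\Kt(\Phi, A)\).

To each \(k \in K\) there corresponds a Steinberg pro-group \(\St(\Phi, A^{(\infty, k)})\), which plays the role of the part of \(\St(\Phi, A)\) supported on \(\Spec(K_k)\). The main theorem of Voronetsky's paper \cite{cosheaves} says that these pro-groups form a Zariski cosheaf of crossed pro-modules, both over \(\St(\Phi, A)\) and over \(G(\Phi, A)\). It assumes that the rank of \(\Phi\) is at least \(3\) and that \(A\) is locally finite, i.e. that its finitely generated subalgebras are finite \(K\)-modules. The theorem was later carried over to reductive group schemes of local isotropic rank at least \(3\), see \cite{iso-1, iso-2}.

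The statement over \(G(\Phi, A)\) includes the normality of \(\E(\Phi, A)\) and the centrality of \(\Kt(\Phi, A)\). For linear groups with \(n \geq 4\) centrality was proved by van der Kallen \cite{vdk} over commutative rings and by Tulenbaev \cite{tulenbaev} over finite algebras. The most general result known to us is \cite{revisited}. It covers locally finite algebras and matrix rings over algebras of local stable rank at most \(n - 2\). More is known about normality. Suslin's theorem \cite{suslin} was extended by Golubchik \cite{golubchik} to weakly Noetherian algebras over infinite fields, and for PI rings and related classes see \cite{gol-mikh, khlebutin}. Normality fails for general rings \cite{gerasimov}, and centrality fails in rank \(2\) even for commutative rings \cite{wendt}.

Our results are the following.
\begin{itemize}
\item For all three kinds of groups, Steinberg pro-groups form a cosheaf of crossed pro-modules over \(\St(\Phi, A)\) in every rank \(\geq 2\) and with no condition on \(A\) (theorem \ref{cosheaf-st}).
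\item In the linear case with \(n \geq 4\) the group \(\Kt(\Phi, A)\) is central and \(\E(\Phi, A)\) is normal if \(A\) is \textit{locally PI}, i.e. if its finitely generated subrings satisfy monic polynomial identities (theorem \ref{pi}). Every locally finite algebra is locally PI. So are the rings of generic matrices, which are not locally finite in general.
\item The same holds if \(A\) is a left and right Noetherian algebra over an infinite field (theorem \ref{noether}). This covers matrix rings over enveloping algebras of finite-dimensional Lie algebras and over group algebras of polycyclic groups, with no restriction on the center or the stable rank.
\item For both classes of rings, Steinberg pro-groups form a cosheaf of crossed pro-modules over \(G(\Phi, A)\) (theorem \ref{cosheaf-gl}). The one exception is when \(n = 4\) and a corner of the PI ring \(A\) maps onto \(\mathbb F_2\). There we obtain the statement only over \(\E(\Phi, A)\).
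\end{itemize}
The new part of theorems \ref{pi} and \ref{noether} is centrality. Normality is proved along the way because we need it for arbitrary families of idempotents. We do not know whether the exception above or the infinite ground field can be removed. We do not extend the statement over \(G(\Phi, A)\) for unitary groups.

Localization at central elements cannot prove these results, since the center may be too small. For PI rings we glue an ideal shared with a finite algebra to the factor-ring by this ideal. For Noetherian algebras we join a commutator to the identity by a path over \(A[\lambda]\) and use non-commutative Ore sets attached to the two ends of the path. Both arguments use the root elimination of \cite{revisited}. The infinite ground field and the use of Ore conditions were suggested by Golubchik's work.

\section{Relative Steinberg groups}

Our conventions are \([g, h] = ghg^{-1}h^{-1}\) and \(\up gh = ghg^{-1}\). We use the definitions of \cite[\S 2]{cosheaves}, but \(\Phi\) is now an irreducible root system of any rank \(\ell \geq 2\) and \(A\) need not be locally finite. There are three cases.
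\begin{itemize}
\item In the \textit{Chevalley case} \(\Phi\) is reduced, \(A\) is a unital commutative \(K\)-algebra, and the root subgroups are parametrized by \(P_\alpha(A) = A\).
\item In the \textit{linear case} \(A\) is a unital \(K\)-algebra with orthogonal idempotents \(e_1, \ldots, e_n\), where \(n = \ell + 1\), \(\sum_i e_i = 1\), and \(Ae_iA = A\). Here \(G(\Phi, A) = A^*\) and the groups \(P_\alpha(A)\) are \(A_{ij} = e_iAe_j\) for \(i \neq j\).
\item In the \textit{unitary case} \(A\) is an odd form \(K\)-algebra with a strong orthogonal hyperbolic family of rank \(\ell\).
\end{itemize}
The group \(\St(\Phi, A)\) is generated by the elements \(x_\alpha(p)\), \(p \in P_\alpha(A)\), subject to the Steinberg relations.

Call \(\Sigma \subseteq \Phi\) \textit{unipotent} if it is the intersection of \(\Phi\) with a convex cone containing no line. Let \(U_\Sigma(A) \leq \St(\Phi, A)\) be generated by the root subgroups with roots in \(\Sigma\). This group embeds in \(G(\Phi, A)\), and its elements are uniquely written as products \(\prod_{\alpha \in \Sigma \setminus 2\Sigma} x_\alpha(p_\alpha)\) in a fixed order. Each Steinberg relation is a relation inside some \(U_\Sigma(A)\).

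Let \(\delta \colon X \to A\) be a crossed module of algebras of the corresponding kind, for example the inclusion of an ideal. There are two homomorphisms \(p_1, p_2 \colon X \rtimes A \to A\). Both are the identity on \(A\), the first is zero on \(X\), and the second equals \(\delta\) on \(X\). The groups \(P_\alpha(X)\), \(U_\Sigma(X)\), \(G(\Phi, X)\) are the kernels of the maps induced by \(p_1\). The \textit{relative Steinberg group} is
\[\St(\Phi, A, X) = \Ker(p_{1*}) / [\Ker(p_{1*}), \Ker(p_{2*})],\]
where \(p_{i*} \colon \St(\Phi, X \rtimes A) \to \St(\Phi, A)\). It is a crossed module over \(\St(\Phi, A)\) with the boundary map \(\partial\) induced by \(p_{2*}\). It is generated by the \(\St(\Phi, A)\)-orbits of the elements \(x_\alpha(a)\), \(a \in P_\alpha(X)\). It also maps to \(G(\Phi, X)\), so it contains the groups \(U_\Sigma(X)\). The following universal property is a form of Loday's description \cite{loday}.

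\begin{lemma} \label{universal}
Let \(\partial \colon Y \to \St(\Phi, A)\) be a crossed module. Suppose that for all unipotent \(\Sigma\) we are given \(U_\Sigma(A)\)-equivariant homomorphisms \(\nu_\Sigma \colon U_\Sigma(X) \to Y\) commuting with \(\partial\) and with inclusions of unipotent sets. Then they extend to a unique morphism of crossed modules \(\St(\Phi, A, X) \to Y\).
\end{lemma}
\begin{proof}
We have \(U_\Sigma(X \rtimes A) = U_\Sigma(X) \rtimes U_\Sigma(A)\), so the \(\nu_\Sigma\) give compatible homomorphisms \(U_\Sigma(X \rtimes A) \to Y \rtimes \St(\Phi, A)\). Together they define a homomorphism \(\varphi\) from \(\St(\Phi, X \rtimes A)\). Let \(q_1(y, g) = g\) and \(q_2(y, g) = \partial(y) g\). Then \(q_i \circ \varphi = p_{i*}\), and the kernels of \(q_1\) and \(q_2\) commute by the Peiffer identity \(\up y{y'} = \up{\partial(y)}{y'}\). Hence \(\varphi\) induces the required morphism. Uniqueness is clear.
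\end{proof}

\section{Cosheaves over Steinberg groups}

For \(s \in K\) let \(A^{(s)} \to A\) be the homotope \cite[\S 3]{cosheaves}. In the Chevalley and linear cases it is the bimodule \(A\) with \(\delta(a) = sa\), and the transition map \(A^{(ss')} \to A^{(s)}\) is the multiplication by \(s'\). A \textit{crossed pro-module} over a group is a formal projective limit of crossed modules over it. We define \(\St(\Phi, A^{(\infty, k)})\) as the crossed pro-module given by the tower \(\St(\Phi, A, A^{(k^m)})\), \(m \geq 1\). Under the assumptions of \cite{cosheaves} this agrees with the definition by unrelativized Steinberg groups \cite[theorem 1]{cosheaves}.

We need two formal remarks. First, the colimit of a diagram of crossed modules over a group is the colimit of the underlying groups modulo the relations \(\up y{y'} = \up{\partial(y)}{y'}\). Finite colimits of towers are computed level by level.

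Second, a map of towers of groups \(\kappa_m \colon Y_m \to Z_m\) is an isomorphism of pro-groups if and only if for every \(m\) there are \(m' \geq m_1 \geq m\) such that
\[\Ker(\kappa_{m_1}) \to Y_m \text{ is trivial and } Z_{m'} \to Z_{m_1} \text{ takes values in } \kappa_{m_1}(Y_{m_1}). \tag{1}\label{pro-iso}\]
The inverse \(Z_{m'} \to Y_m\) is obtained by passing to \(Z_{m_1}\), lifting to \(Y_{m_1}\), and passing to \(Y_m\). It respects all actions and boundary maps that \(\kappa\) respects.

Fix \(s, k_1, \ldots, k_r \in K\) with \(s \in \sum_i k_i K\). Consider the diagram
\[A^{((sk_i)^m)} \leftarrow A^{((sk_ik_j)^m)} \to A^{((sk_j)^m)} \qquad (i < j). \tag{2}\label{cover}\]
For \(\alpha \in \Phi \setminus 2\Phi\) apply \(P_\alpha\) to (\ref{cover}) and let \(C_{\alpha, m}\) be the colimit in the category of crossed modules over \(P_\alpha(A)\).

\begin{lemma} \label{parameters}
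The maps \(C_{\alpha, m} \to P_\alpha(A^{(s^m)})\) form an isomorphism of pro-groups.
\end{lemma}
\begin{proof}
This is \cite[lemma 7]{cosheaves}. The proof there writes down the inverse in terms of the operations of \(A\) and uses neither the rank nor local finiteness. We recall it for \(2\alpha \notin \Phi\), which covers the Chevalley and linear cases.

Here \(M = P_\alpha(A)\) is a \(K\)-module and \(C_{\alpha, m}\) is \(\bigoplus_i M\eps_i\) modulo the elements \(k_j^m a\eps_i - k_i^m a\eps_j\). The map to \(P_\alpha(A^{(s^m)}) = M\) is \(a\eps_i \mapsto k_i^m a\). The transition maps are \(a\eps_i \mapsto sk_i a\eps_i\) and \(a \mapsto sa\). Write \(s^N = \sum_i k_i^m t_i\) and send \(a \in P_\alpha(A^{(s^{m + N})})\) to \(\sum_i t_i a\eps_i \in C_{\alpha, m}\). Both compositions are transition maps, since \(\sum_i t_i k_j^{m + N} a\eps_i = s^N k_j^N a\eps_j\) in \(C_{\alpha, m}\).
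\end{proof}

\begin{theorem} \label{cosheaf-st}
Let \(\Phi\) have rank at least \(2\) and let \(A\) be arbitrary. Then \(k \mapsto \St(\Phi, A^{(\infty, k)})\) is a cosheaf of crossed pro-modules over \(\St(\Phi, A)\). That is, if \(s \in \sum_{i = 1}^r k_i K\), then \(\St(\Phi, A^{(\infty, s)})\) is the colimit of
\[\St(\Phi, A^{(\infty, sk_i)}) \leftarrow \St(\Phi, A^{(\infty, sk_ik_j)}) \to \St(\Phi, A^{(\infty, sk_j)}) \qquad (i < j).\]
\end{theorem}
\begin{proof}
Apply \(\St(\Phi, A, -)\) to (\ref{cover}) and let \(L_m\) be the colimit in the category of crossed modules over \(\St(\Phi, A)\). We have to show that \(\kappa_m \colon L_m \to \St(\Phi, A, A^{(s^m)})\) is an isomorphism of pro-objects. The maps \(x_\alpha\) induce homomorphisms \(y_\alpha \colon C_{\alpha, m} \to L_m\). For unipotent \(\Sigma\) let \(W_{\Sigma, m} \leq L_m\) be generated by \(y_\alpha(C_{\alpha, m})\) for \(\alpha \in \Sigma \setminus 2\Sigma\). It is also generated by the images of the groups \(U_\Sigma(A^{((sk_i)^m)})\), so it is \(U_\Sigma(A)\)-invariant.

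Let \(\alpha \in \Sigma \setminus 2\Sigma\) lie on an extreme ray of the cone spanned by \(\Sigma\). Then \(\Sigma' = \Sigma \setminus \mathbb R_{> 0}\alpha\) is unipotent, and \(W_{\Sigma', m}\) is invariant under \(x_\alpha(P_\alpha(A))\) by the commutator formula. By the Peiffer identity \(y_\alpha(C_{\alpha, m})\) normalizes \(W_{\Sigma', m}\). By induction, every element of \(W_{\Sigma, m}\) is a product \(\prod_{\alpha \in \Sigma \setminus 2\Sigma} y_\alpha(c_\alpha)\) in an order independent of \(m\). Its image under \(\kappa_m\) is the corresponding product in \(U_\Sigma(A^{(s^m)})\), where factorization is unique. So lemma \ref{parameters} implies that the maps \(W_{\Sigma, m} \to U_\Sigma(A^{(s^m)})\) satisfy (\ref{pro-iso}).

Given \(m\), choose \(m_1\) and \(m'\) suitable for all \(\Sigma\) at once. The resulting homomorphisms \(U_\Sigma(A^{(s^{m'})}) \to L_m\) satisfy the assumptions of lemma \ref{universal}, so they extend to \(\nu \colon \St(\Phi, A, A^{(s^{m'})}) \to L_m\). The morphisms \(\kappa_m \circ \nu\) and \(\nu \circ \kappa_{m'}\) agree with the transition maps on root elements, and hence everywhere.
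\end{proof}

\section{Root elimination and radical ideals}

From now on we are in the linear case with \(n \geq 4\), and we omit \(\Phi\). A \textit{generalized matrix ring} is a unital ring with a complete family of \(n\) full orthogonal idempotents. Homomorphisms preserve the idempotents. We write \(t_{ij}(a) = 1 + a\) for the image of \(x_{ij}(a)\) under \(\st \colon \St(A) \to G(A)\). Since \(A_{ik} \otimes_{A_{kk}} A_{kj} \cong A_{ij}\), the group \(\St(A)\) is perfect.

Let \(\D(A)\) be the group of diagonal units, and let \(\D^{kl}(A)\) be the group of units that become diagonal after \(e_k\) and \(e_l\) are merged into \(e_k + e_l\). For an ideal \(J\) let \(G(J)\) and \(N(A, J)\) be the kernels of \(G(A) \to G(A / J)\) and \(\St(A) \to \St(A / J)\). The second kernel is the normal closure of the subgroups \(x_{ij}(J_{ij})\), and \(\E(A, J)\) denotes its image in \(G(A)\). The unrelativized group \(\St(J)\) is given by the generators \(x_{ij}(a)\), \(a \in J_{ij}\), and the Steinberg relations.

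The next lemma is a version of \cite[proposition 1]{revisited} for abstract rings.

\begin{lemma} \label{elimination}
Let \(X\) be an ideal of a generalized matrix ring \(Q\) such that the multiplication \(X \otimes_Q X \to X\) is bijective. Then \(\D^{kl}(Q)\) acts on \(\St(X)\) so that \(\st \colon \St(X) \to G(Q)\) is equivariant and the generators \(x_{ij}(a)\) with \(\{i, j\} \neq \{k, l\}\) are transformed by matrix conjugation. There is an action of \(\St(Q)\) on \(\St(X)\) in which \(x_{kl}(q)\) acts as \(t_{kl}(q) \in \D^{kl}(Q)\).
\end{lemma}
\begin{proof}
As \(e_p\) is full, we have \(X_{ip} \otimes_{Q_{pp}} X_{pj} \cong X_{ij}\) for all \(i, p, j\). Let \(\{k, l\} = \{1, 2\}\), and let \(H\) be the Steinberg group of \(X\) for the family \(e_1 + e_2, e_3, \ldots, e_n\). The group \(\D^{12}(Q)\) acts on \(H\) by conjugating the parameters. We claim that the natural surjection \(H \to \St(X)\) is bijective. In \(H\) there are elements \(x_{ij}(a)\) for \(\{i, j\} \neq \{1, 2\}\) satisfying all Steinberg relations that involve neither \(x_{12}\) nor \(x_{21}\). By symmetry it suffices to construct \(x_{12}\) with the relations involving it.

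For \(p \geq 3\) put \(y_p(a, b) = [x_{1p}(a), x_{p2}(b)]\). Let \(q \geq 3\), \(q \neq p\). The elements \(x_{1p}(a)\) and \(x_{p2}(b)\) act by matrix conjugation on the two abelian subgroups generated by the \(x_{iq}\) and by the \(x_{qi}\). For varying \(q\) these subgroups generate \(H\). Hence conjugation by \(y_p(a, b)\) on \(H\) is the action of \(t_{12}(ab)\). In particular, \(y_p(a, b)\) commutes with all \(x_{1i}\), \(x_{i2}\), \(x_{ij}\) for \(i, j \geq 3\). It follows that \(y_p\) is biadditive and its values commute.

For \(a \in X_{1q}\), \(b \in X_{qp}\), \(c \in X_{p2}\) we have
\[\up{x_{1q}(a)}{x_{q2}(bc)} = [x_{qp}(b)\, x_{1p}(ab), x_{p2}(c)] = \up{x_{qp}(b)}{y_p(ab, c)}\, x_{q2}(bc). \tag{3}\label{associativity}\]
Thus \(y_q(a, bc) = y_p(ab, c)\). For \(u \in Q_{qq}\) this gives \(y_q(au, bc) = y_p(aubc_0) \) in the sense that both \(y_q(au, bc)\) and \(y_q(a, ubc)\) equal \(y_p(aub, c)\). So \(y_q\) is \(Q_{qq}\)-balanced and defines a homomorphism \(x_{12} \colon X_{12} \to H\), which does not depend on \(q\). Conjugation by \(x_{12}(c)\) is the action of \(t_{12}(c)\), so all the required relations hold. This proves the claim and the first statement.

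Now take a Steinberg relation of \(\St(Q)\). Since \(n \geq 4\), there is a partition of the indices into at least two blocks for which all matrices in this relation are block diagonal. For distinct blocks \(I\) and \(I'\), the automorphisms in question act by matrix conjugation on the abelian subgroup generated by the \(x_{ij}\) with \(i \in I\), \(j \in I'\). These subgroups generate \(\St(X)\), so the automorphisms satisfy the relation.
\end{proof}

\begin{lemma} \label{radical}
Let \(Q\) and \(X\) be as in lemma \ref{elimination}, let \(R \to Q\) be a homomorphism of generalized matrix rings, and let \(J\) be an ideal contained in the Jacobson radical of \(R\). Then \(G(J) \subseteq \E(R)\, \D(R)\), and \(\Kt(R) \cap N(R, J)\) acts trivially on \(\St(X)\). In particular, \(\Kt(R) \cap N(R, J)\) is central in \(\St(R)\).
\end{lemma}
\begin{proof}
Every element of \(G(J)\) has a unique Gauss decomposition with lower unitriangular, diagonal, and upper unitriangular factors from \(G(J)\). This gives the first claim.

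By lemma \ref{elimination} the group \(\St(R)\) maps to \(\Gamma = \Aut(\St(X)) \times G(R)\). The groups \(\D^{kl}(R)\) embed in \(\Gamma\) compatibly with this map, and all these embeddings agree on \(\D(R)\). Let \(U^+\) and \(U^-\) be the subgroups of \(\Gamma\) generated by \(x_{ij}(J_{ij})\) with \(i < j\) and \(i > j\) respectively. Put \(W = U^- (\D(R) \cap G(J))\, U^+\). The projection \(W \to G(R)\) is injective.

For each \(i < n\) we have
\[W = V^- \bigl(\D^{i, i + 1}(R) \cap G(J)\bigr) V^+,\]
where \(V^\pm \leq U^\pm\) are generated by the root subgroups other than \(x_{i, i + 1}\) and \(x_{i + 1, i}\). All three factors are normalized by \(x_{i, i + 1}(R_{i, i + 1})\) and \(x_{i + 1, i}(R_{i + 1, i})\), so \(W\) is invariant under conjugation by \(\St(R)\). Also \(U^- W U^+ = W\). Hence \(W\) is closed under multiplication on either side by all conjugates of the elements of \(x_{ij}(J_{ij})\), and it contains the image of \(N(R, J)\). So \(\Kt(R) \cap N(R, J)\) maps trivially to \(\Gamma\). For the last claim take \(X = Q = R\).
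\end{proof}

We call \(A\) \textit{standard} if \(\E(A)\) is normal in \(G(A)\) and \(\Kt(A)\) is central in \(\St(A)\). This property passes to direct limits.

\begin{lemma} \label{extension}
Let \(J\) be an ideal of \(A\), \(g \in G(A)\), \(E = \E(A)\), and \(E' = \up gE\).
\begin{enumerate}
\item If \(h \in \St(A)\) and \([h, x]\) is central for all root elements \(x\), then \(h\) is central. In particular, if \(\Kt(A / J)\) is central in \(\St(A / J)\) and \(\Kt(A) \cap N(A, J)\) is central in \(\St(A)\), then \(\Kt(A)\) is central.
\item Suppose that \(\E(A / J)\) is normal in \(G(A / J)\) and \(E\) normalizes \(E'\). If \(G(J)\) is solvable or \([[G(J), E], E] \leq E'\), then \(E \leq E'\).
\item If \(J\) is nilpotent and \(A / J\) is standard, then \(A\) is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The map \(x \mapsto [h, x]\) is a homomorphism from a perfect group to an abelian one.

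2. The groups \(E\) and \(E'\) have the same image in \(G(A / J)\), so \(E \leq E'\, G(J)\). Let \(L = EE'\) and \(C = L \cap G(J)\). Both \(E\) and \(C\) map onto \(L / E'\). So this group is perfect, it is a factor-group of \(C\), and it is the image of \([[C, E], E]\). Under either assumption it is trivial.

3. Centrality follows from the first claim and lemma \ref{radical}. By the same lemma \(G(J)\) normalizes \(E\). Since \(G(J)\) is normal in \(G(A)\), it also normalizes \(E'\), and hence so does \(E \leq E'\, G(J)\). The group \(G(J)\) is nilpotent, so the second claim gives \(E \leq \up gE\) for all \(g\).
\end{proof}

\section{Rings with polynomial identities}

We use two known results. Let \(T\) be a generalized matrix ring that is a finite module over its center, and let \(s \in T\) be a central non-zero-divisor. The homotopes \(T^{(s^m)}\) are then the ideals \(s^mT\). Put \(M_m = \St(T, s^mT)\).
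\begin{itemize}
\item[(F1)] The maps \(\St(s^mT) \to M_m\) form an isomorphism of pro-groups \cite[theorem 1]{cosheaves}.
\item[(F2)] The group \(\St(T)\) acts trivially on the kernel of \(\st \colon M_m \to G(s^mT)\). The image \(\E(T, s^mT)\) of this map is normal in \(G(T)\) and contains \([G(s^mT), \E(T)]\). This holds because the finite algebra \(s^mT \rtimes T\) is standard \cite{revisited}; see also \cite[theorem 2]{cosheaves}.
\end{itemize}

\begin{lemma} \label{conductor}
Let \(T\) and \(s\) be as above, let \(A \to T\) be a homomorphism, and let \(J_1\) be an ideal of \(A\) mapped bijectively onto \(sT\). Denote by \(J_m \subseteq J_1\) the ideal corresponding to \(s^mT\). If all \(A / J_m\) are standard, then so is \(A\).
\end{lemma}
\begin{proof}
By (F1) there are \(p\) and a homomorphism \(M_p \to \St(sT)\) that commutes with \(\st\) and sends \(x_{ij}(a)\) to \(x_{ij}(a)\). Composing it with \(\St(sT) \cong \St(J_1) \to \St(A)\) we get \(f_0 \colon M_p \to \St(A)\). Again by (F1), there is \(m \geq 2p\) such that the image of \(M_m\) in \(M_p\) lies in the subgroup generated by all \(x_{ij}(s^{2p}T_{ij})\). Let \(f\) be the composition \(M_m \to M_p \to \St(A)\).

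We check that \(f\) is \(\St(A)\)-equivariant. Fix \(k \neq l\) and let \(V \leq M_p\) be generated by \(x_{ij}(s^pT_{ij})\) for \((i, j) \neq (l, k)\). The elements of \(x_{lk}(s^{2p}T_{lk})\) are products of commutators in \(V\), so \(V\) contains the image of \(M_m\). For \(a \in A_{kl}\) the identity \(f_0(\up{x_{kl}(a)}v) = \up{x_{kl}(a)}{f_0(v)}\) holds for the generators \(v\) of \(V\) by the Steinberg relations, and hence on all of \(V\).

Thus \(f(M_m)\) is normal in \(\St(A)\) and contains \(N(A, J_m)\). The map \(G(J_1) \to G(T)\) is injective and \(G(A)\)-equivariant, and it sends \(\st(f(v))\) to \(\st(v)\). If \(f(v) \in \Kt(A)\), then \(\st(v) = 1\). By (F2) such \(v\) is fixed by \(\St(A)\), so \(f(v)\) is central. Lemma \ref{extension}(1) shows that \(\Kt(A)\) is central.

Let \(E = \E(A)\), \(g \in G(A)\), and \(F = \st(f(M_m)) \leq E\). The group \(F\) corresponds to \(\E(T, s^mT)\). By (F2) it is normal in \(G(A)\) and contains \([G(J_m), E]\). So \(G(J_m)\) normalizes \(E\) and \(\up gE\), and therefore \(E \leq \up gE\, G(J_m)\) normalizes \(\up gE\). Finally, \([[G(J_m), E], E] \leq F \leq \up gE\), and lemma \ref{extension}(2) applies.
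\end{proof}

\begin{theorem} \label{pi}
Let \(A\) be a locally PI generalized matrix ring with \(n \geq 4\). Then \(\Kt(A)\) is central in \(\St(A)\) and \(\E(A)\) is normal in \(G(A)\).
\end{theorem}
\begin{proof}
We may assume that \(A\) is a finitely generated PI ring. We use the following classical facts about such rings.
\begin{itemize}
\item They satisfy the ascending chain condition on semiprime ideals, so they have finitely many minimal primes \cite[\S 4.5]{rowen}.
\item Their prime radicals are nilpotent \cite{braun}.
\item A prime ring of this kind lies in its trace ring, which is a prime PI ring finite over its center, and the two rings have a common non-zero ideal \cite[\S 13.9]{mcconnell-robson}.
\item A non-zero ideal of any prime PI ring contains a non-zero central element \cite[\S 13.6]{mcconnell-robson}.
\end{itemize}

Suppose that \(A\) is not standard. By lemma \ref{extension}(3), a non-standard factor-ring of \(A\) stays non-standard modulo its prime radical. Factor out a maximal element of the set of semiprime ideals with non-standard factor-ring. We may then assume that \(A \neq 0\) is semiprime and all its proper factor-rings are standard.

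Let \(\mathfrak p\) be a minimal prime of \(A\) and let \(I\) be the intersection of the other minimal primes (\(I = A\) if there are none). Then \(I \neq 0\) maps bijectively onto an ideal \(\overline I\) of \(A / \mathfrak p\). Let \(T\) be the trace ring of \(A / \mathfrak p\) and let \(\mathfrak c\) be a common non-zero ideal. Then \(\mathfrak c \overline I \mathfrak c \subseteq \overline I\) is a non-zero ideal of \(T\). It contains a central element \(s \neq 0\), which is a non-zero-divisor as \(T\) is prime. Let \(J_1 \subseteq I\) be the ideal corresponding to \(sT\). All \(J_m\) are non-zero, so \(A\) is standard by lemma \ref{conductor}, a contradiction.
\end{proof}

\section{Noetherian algebras}

We first replace the central colocalization by one along an Ore set. To stay within abstract groups, we work with sequences that tend to zero.

\begin{lemma} \label{ore}
Let \(B\) be a countable generalized matrix ring, let \(S \subseteq B\) be a left and right Ore set of diagonal non-zero-divisors, and let \(Q = S^{-1}B\).
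\begin{enumerate}
\item If \(\gamma \in G(B)\) lies in \(\langle \E(Q), \D(Q) \rangle\), then there is \(s \in S\) such that \(\up \gamma{t_{ij}(sB_{ij}s)} \leq \E(B)\) for all \(i \neq j\).
\item Let \(\gamma \in \St(B)\). Suppose that its image in \(\St(Q)\) is a product of images of elements of groups \(\Kt(R) \cap N(R, J)\), where \(B \subseteq R \subseteq Q\) and \(J\) is an ideal in the Jacobson radical of \(R\). Then there is \(s \in S\) such that \(\gamma\) commutes with \(x_{ij}(sB_{ij}s)\) for all \(i \neq j\).
\end{enumerate}
\end{lemma}
\begin{proof}
For a ring or a group \(Y\) let \(Y^\flat\) be the ring or group of sequences in \(Y\) up to finitely many terms. It contains \(Y\) as the constant sequences. Let \(X \subseteq Q^\flat\) consist of the sequences \((a_\nu)\) such that for every \(s \in S\) we have \(a_\nu \in sBs\) for all large \(\nu\).

By the Ore conditions, finitely many elements of \(S\) have a common right multiple and a common left multiple in \(S\). As \(S\) is countable, products of such multiples give a sequence \((s_m) \in X\) with \(s_m \in S\). For \(q \in Q\) and \(s \in S\) there is \(t \in S\) with \(qt \in sB\). Together with the symmetric statement this gives \(QX + XQ \subseteq X\). So \(X\) is an ideal of the generalized matrix ring \(Q' = Q + X\).

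Take finitely many \(a^i \in X\). For large \(\nu\) let \(m(\nu)\) be the largest \(m \leq \nu\) such that all \(a^i_\nu\) lie in \(s_m^2 B s_m^2\). Then \(m(\nu) \to \infty\). The element \(\eps = (s_{m(\nu)})\) of \(X\) is invertible in \(Q^\flat\), and \(\eps^{-1} a^i \in X\). Hence \(X = X^2\), and
\[\textstyle\sum_i a^i \otimes b^i = \eps \otimes \eps^{-1} \sum_i a^i b^i\]
in \(X \otimes_{Q'} X\). So \(X \otimes_{Q'} X \to X\) is bijective and lemma \ref{elimination} applies.

In the first case \(\gamma\) normalizes \(\st(\St(X))\), which is contained in \(\E(B)^\flat\). In the second case \(\gamma\) acts trivially on \(\St(X)\) by lemma \ref{radical}. The natural map \(\St(X) \to \St(B)^\flat\) is \(\St(B)\)-equivariant: for \(x_{kl}(b)\) this is seen on the generators \(x_{ij}\) with \(\{i, j\} \neq \{k, l\}\). So \(\gamma\) centralizes the image of this map.

If the conclusion failed for every \(s_m\), then infinitely many of the counterexamples \(a_m \in s_m B_{ij} s_m\) would have the same indices \(i, j\). They would form an element of \(X_{ij}\), contradicting the previous paragraph.
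\end{proof}

\begin{lemma} \label{path}
Let \(A\) be a generalized matrix ring that is a left and right Noetherian algebra over an infinite field \(\mathbb F\). Then \(\Kt(A)\) is central in \(\St(A)\), and \(\up g{\E(A)}\) normalizes \(\E(A)\) for every \(g \in G(A)\).
\end{lemma}
\begin{proof}
Let \(B = A[\lambda]\) and \(z \in \{\lambda, 1 - \lambda\}\). We first prove the following.
\begin{itemize}
\item[(O)] For \(s \in 1 + zB\) and \(b \in B\) there are diagonal \(t, t' \in 1 + zB\) with \(tb \in Bs\) and \(bt' \in sB\).
\end{itemize}
Multiplication by \(z\) is a surjective endomorphism of the Noetherian module \(B / Bs\), so it is bijective. For any \(v \in B / Bs\) the ascending chain \(z^{-m} Bv\) stabilizes. Hence \(Bv = zBv\), and \(v\) is annihilated by an element of \(1 + zB\). Choose \(t_i \in 1 + zB\) with \(t_i e_i b \in Bs\) and put \(t = \sum_i e_i t_i e_i\). The construction of \(t'\) is symmetric.

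The rest of the proof uses only (O). The ring \(A\) is a directed union of countable generalized matrix rings that satisfy (O) and are algebras over a fixed countable infinite subfield of \(\mathbb F\). So we may assume that \(A\) and \(\mathbb F\) are countable.

For every \(A\)-bimodule \(V\), the elements of \(1 + zB\) act injectively on \(V[\lambda]\) from both sides, as one sees by expanding in powers of \(z\). In particular they are non-zero-divisors. By (O) the set \(S_z\) of diagonal elements of \(1 + zB\) is an Ore set, and all of \(1 + zB\) is invertible in \(R_z = S_z^{-1}B\). Since \(1 + zt^{-1}b = t^{-1}(t + zb)\), the ideal \(zR_z\) lies in the Jacobson radical of \(R_z\). The monoid \(S\) generated by \(S_\lambda\) and \(S_{1 - \lambda}\) is again an Ore set, and \(Q = S^{-1}B\) contains both rings \(R_z\).

We claim that for every \(s \in S\)
\[A_{ij} = \sum_{c \in \mathbb F} s(c)\, A_{ij}\, s(c). \tag{4}\label{span}\]
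Consider the \(A\)-bimodule \(V = \Hom_{\mathbb F}(A, \mathbb F)\), and let \(\varphi \in V\) vanish on all \(s(c) A s(c)\). The polynomial \(s \varphi s \in V[\lambda]\) vanishes at all points of the infinite field \(\mathbb F\), so it is zero. Then \(\varphi = 0\) by the injectivity above. Thus \(A = \sum_c s(c) A s(c)\), and (\ref{span}) follows because \(s\) is diagonal.

Let \(h \in \Kt(A)\), \(a \in A_{kl}\), and \(\gamma = [h, x_{kl}(a)]\). In \(\St(B)\) we have
\[\gamma = [h, x_{kl}(\lambda a)] \cdot \up{x_{kl}(\lambda a)}{[h, x_{kl}((1 - \lambda) a)]}. \tag{5}\label{two-ends}\]
The two factors lie in \(\Kt(B) \cap N(B, zB)\) for \(z = \lambda\) and \(z = 1 - \lambda\) respectively. By lemma \ref{ore}(2), \(\gamma\) commutes with all \(x_{ij}(sB_{ij}s)\) for some \(s \in S\). The element \(\gamma\) does not depend on \(\lambda\). Substituting \(\lambda = c \in \mathbb F\) and using (\ref{span}), we see that \(\gamma\) is central in \(\St(A)\). By lemma \ref{extension}(1) so is \(h\).

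Now let \(g \in G(A)\) and \(\gamma = [g, t_{kl}(a)]\). The analogue of (\ref{two-ends}) writes \(\gamma\) as a product of elements of \(G(\lambda B)\) and \(G((1 - \lambda) B)\). By lemma \ref{radical} for the rings \(R_z\), we get \(\gamma \in \langle \E(Q), \D(Q) \rangle\). Apply lemma \ref{ore}(1) to \(\gamma^{\pm 1}\), substitute \(\lambda = c\), and use (\ref{span}). It follows that \(\gamma\) normalizes \(\E(A)\), and hence so does \(\up g{t_{kl}(a)}\).
\end{proof}

\begin{theorem} \label{noether}
Let \(A\) be a generalized matrix ring with \(n \geq 4\) that is a left and right Noetherian algebra over an infinite field. Then \(\Kt(A)\) is central in \(\St(A)\) and \(\E(A)\) is normal in \(G(A)\).
\end{theorem}
\begin{proof}
By lemma \ref{path} only normality remains. Let \(E = \E(A)\). We first show that for every ideal \(J\)
\[[[G(J), E], E] \leq \E(A, J). \tag{6}\label{triple}\]
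The algebra \(\widehat A = A \times_{A / J} A\) is a finitely generated left and right module over the diagonal, so lemma \ref{path} applies to it. For \(g \in G(J)\) and \(x \in E\) the element \([(1, g), (x, x)] = (1, [g, x])\) therefore normalizes \(\E(\widehat A)\). Hence \((1, [\gamma, y]) \in \E(\widehat A)\) for all \(\gamma \in [G(J), E]\) and \(y \in E\). The first projection \(\widehat A \to A\) splits, so such an element lies in \(\E(\widehat A, 0 \times J)\). Applying the second projection we get (\ref{triple}).

By Noetherian induction we may assume that \(A \neq 0\) and that normality holds over all proper factor-rings. Let \(g \in G(A)\) and \(E' = \up gE\). By lemma \ref{path} for \(g^{-1}\), the group \(E\) normalizes \(E'\). In view of (\ref{triple}) and lemma \ref{extension}(2), it suffices to find an ideal \(J \neq 0\) with \(\E(A, J) \leq E'\).

The left module \(A(1 - e_1)\) has larger uniform dimension than its proper direct summand \(Ae_2\). So the map \(A(1 - e_1) \to Ae_2\), \(w \mapsto wge_2\), is not injective. As \(e_1\) is full, there is a non-zero \(w \in e_1A(1 - e_1)\) with \(wge_2 = 0\). We show that \(1 + w \in E'\) by Suslin's computation \cite{suslin}. Write \(e_1 = \sum_m p_m q_m\) with \(p_m \in A_{12}\) and \(q_m \in A_{21}\). Put \(u_m = g^{-1} p_m \in Ae_2\) and \(v_m = q_m wg \in e_2A(1 - e_2)\). Then \(v_m u_{m'} = 0\) for all \(m, m'\), and
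\[g^{-1}(1 + w)g = \prod_m (1 + u_m v_m) = \prod_m (1 + e_2 u_m v_m)\, [1 + (1 - e_2) u_m, 1 + v_m] \in E.\]

Choose \(j\) with \(we_j \neq 0\), an index \(l \notin \{1, j\}\), and \(b \in A_{jl}\) with \(c = wb \neq 0\). Then \(t_{1l}(c) = [1 + w, t_{jl}(b)] \in E'\). Taking further commutators with root elements, we get \(t_{pq}(A_{p1} c A_{lq}) \leq E'\) for all \(p \neq q\). So we may take \(J = AcA\).
\end{proof}

\section{Cosheaves over general linear groups}

It remains to lift the action of \(G(A)\) from \(\E(A)\) to \(\St(A)\). For matrix rings the following lemma is well known, the case \(n = 4\) being due to van der Kallen and Stein \cite{vdk-stein}.

\begin{lemma} \label{closed}
Suppose that \(n \geq 5\), or that \(n = 4\) and none of the rings \(A_{ii}\) maps onto \(\mathbb F_2\). Then every central extension of \(\St(A)\) splits.
\end{lemma}
\begin{proof}
Let \(Z\) be the kernel of a central extension, and let \(\lc uv\) be the commutator of lifts of \(u, v \in \St(A)\). Suppose that \(j \neq k\), \(i \neq l\), and there is an index \(m \notin \{i, j, k, l\}\). The map \(\lc{-}{x_{kl}(b)}\) is a homomorphism from the centralizer of \(x_{kl}(b)\) to \(Z\). The element \(x_{ij}(a)\) is a product of commutators of elements \(x_{im}(\cdot)\) and \(x_{mj}(\cdot)\) of this centralizer. Hence \(\lc{x_{ij}(a)}{x_{kl}(b)} = 1\).

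Now let \(i, j, k, l\) be distinct and put \(y_k(a, b) = \lc{x_{ik}(a)}{x_{kj}(b)}\). By the above, \(y_k\) is biadditive and all lifts of elements of \(x_{ij}(A_{ij})\) commute. The computation (\ref{associativity}) gives
\[y_l(a, bc) = \langle b, abc \rangle\, y_k(ab, c) \qquad (a \in A_{il},\ b \in A_{lk},\ c \in A_{kj}), \tag{7}\label{defect}\]
where \(\langle b, d \rangle = \lc{x_{lk}(b)}{x_{ij}(d)} \in Z\) is biadditive. Suppose that all the pairings \(\langle -, - \rangle\) are trivial, as is the case for \(n \geq 5\). As in lemma \ref{elimination}, the maps \(y_k\) are then balanced and define lifts of the \(x_{ij}\) satisfying the Steinberg relations. This is the required splitting.

Let \(n = 4\) and write \(Z\) additively. Put \(\beta_{a, c}(b, b') = \langle b, ab'c \rangle\). By (\ref{defect}) the map \(b \mapsto \beta_{a, c}(b, b)\) is additive, so \(\beta_{a, c}\) is skew-symmetric. For \(r \in A_{ll}\) and \(t \in A_{kk}\) we obtain
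\[\beta_{a, c}(rbt, b') = -\beta_{ar, tc}(b', b) = \beta_{ar, tc}(b, b') = \beta_{a, c}(b, rb't).\]
Applying this repeatedly, we see that \(\beta_{a, c}\) vanishes if an argument has the form \((rr' - r'r)b\) or \(b(tt' - t't)\). Let \(\overline A\) be the factor-ring of \(A\) by the ideal generated by these commutators of \(A_{ll}\) and \(A_{kk}\). Then \(L = \overline A_{lk}\) is a Morita equivalence between two commutative rings. So both may be identified with \(C = \overline A_{ll}\), the \(C\)-module \(L\) is invertible, and \(\beta_{a, c}\) factors through \(L \otimes_C L\).

By (\ref{defect}), the quotient \(y_l(ar, bc)\, y_l(a, rbc)^{-1}\) equals \(\beta_{a, c}((1 - r)b, rb)\). This quotient does not change if the pair \((bt, c)\) is replaced by \((b, tc)\). Therefore \(\beta_{a, c}((1 - r)b(t - 1), rbt) = 0\). Since \(a\) is arbitrary, \(\beta_{a, c}\) vanishes on
\[C\, (r - r^2)(t^2 - t)\, b \otimes b \qquad (r, t \in C,\ b \in L).\]
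The ring \(C\) has no residue field \(\mathbb F_2\), so the products \((r - r^2)(t^2 - t)\) generate the unit ideal. The elements \(b \otimes b\) generate \(L \otimes_C L\), as \(L\) is invertible. Hence all \(\beta_{a, c}\) vanish, and so does \(\langle -, - \rangle\).
\end{proof}

\begin{theorem} \label{cosheaf-gl}
Let \(A\) be a \(K\)-algebra with a complete family of \(n \geq 4\) full orthogonal idempotents. Suppose that \(A\) is locally PI, or that it is a left and right Noetherian algebra over an infinite field. Put \(\Gamma = \E(A)\) if \(n = 4\) and some \(A_{ii}\) maps onto \(\mathbb F_2\), and \(\Gamma = G(A)\) in all other cases.

Then \(\St(A) \to \Gamma\) is a crossed module in a unique way. The action of \(\St(A)\) on the pro-groups \(\St(A^{(\infty, k)})\) factors through an action of \(\Gamma\), and \(k \mapsto \St(A^{(\infty, k)})\) is a Zariski cosheaf of crossed pro-modules over \(\Gamma\).
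\end{theorem}
\begin{proof}
By theorems \ref{pi} and \ref{noether} the ring \(A\) is standard, so \(\St(A)\) is a crossed module over \(\E(A)\). If \(\Gamma = G(A)\), then by lemma \ref{closed} it is the universal central extension of the normal subgroup \(\E(A)\), and the conjugation action of \(G(A)\) lifts to it. Two homomorphisms from a perfect group that agree modulo a central subgroup coincide, which gives uniqueness.

For \(s \in K\) the ring \(A^{(s)} \rtimes A \cong A[t] / (t^2 - st)\) belongs to the same class as \(A\). If one of its corners maps onto \(\mathbb F_2\), then so does the corresponding corner of \(A\). Hence \(\Gamma\) acts on \(\St(A^{(s)} \rtimes A)\). The maps \(p_{1*}\), \(p_{2*}\) and the transition maps are \(\Gamma\)-equivariant modulo central subgroups, so they are \(\Gamma\)-equivariant by perfectness. It follows that \(\Gamma\) acts on the groups \(\St(A, A^{(s)})\) compatibly with the action of \(\St(A)\) and with the transition maps. This makes them crossed modules over \(\Gamma\).

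The Peiffer relations for these groups are the same over \(\Gamma\) as over \(\St(A)\). So the group \(L_m\) from the proof of theorem \ref{cosheaf-st} is also the colimit in the category of crossed modules over \(\Gamma\), and \(\kappa_m\) is \(\Gamma\)-equivariant. By that theorem the maps \(\kappa_m\) satisfy (\ref{pro-iso}). Hence they form an isomorphism of crossed pro-modules over \(\Gamma\).
\end{proof}

Unlike theorem \ref{cosheaf-st}, the last theorem cannot hold for all rings or in rank \(2\). Indeed, \(\St(\Phi, A^{(\infty, 1)}) = \St(\Phi, A, A)\) maps onto \(\St(\Phi, A)\). If it is a crossed module over \(G(\Phi, A)\), then \(\E(\Phi, A)\) is normal and \(\Kt(\Phi, A)\) is central. For every \(n\) the first property fails for the matrix ring over a suitable associative ring \cite{gerasimov}. In rank \(2\) the second one fails for Chevalley groups over suitable polynomial rings \cite{wendt}.

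\end{document}
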